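\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Prob}[Thm]{Problem}
\newtheorem{Claim}[Thm]{Claim}
\newenvironment{proofclaim}{\begin{proof}[Proof of Claim]}{\end{proof}}
\setlist[enumerate,1]{label={\rm(\roman*)}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PI}{\boldsymbol{\Pi}^1_2}
\newcommand{\SI}{\boldsymbol{\Sigma}^1_2}

\begin{document}

\title[Cofinite monochromatic subgraphs of $K_{\N}$]{Cofinite monochromatic subgraphs of edge-coloured infinite complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A countable graph $G$ is Ramsey-cofinite if every $2$-edge-colouring of $K_{\N}$ contains a monochromatic copy of $G$ covering all but finitely many vertices.
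Corsten, DeBiasio and McKenney determined the Ramsey-cofinite forests and asked for a characterisation of all Ramsey-cofinite graphs.
We resolve this problem in the negative: the set of Ramsey-cofinite graphs is $\PI$-complete, so it has no description of lower complexity than its definition.
In contrast, we prove that a connected locally finite graph is Ramsey-cofinite if and only if it is bipartite and has arbitrarily large independent sets with neighbourhoods of bounded size.
We also construct a graph which always has a monochromatic copy of density one but is not Ramsey-cofinite.
\end{abstract}
\maketitle

\section{Introduction}

In this paper, a \emph{colouring} of a complete graph is a colouring of its edges with red and blue.
How much of the vertex set can be covered by a monochromatic copy of a graph that is fixed before the colouring is chosen?
Every colouring of $K_n$ has a monochromatic spanning tree, but no fixed connected graph can be guaranteed to cover more than about $3n/4$ vertices; see Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS}.

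Now consider the complete graph $K_{\N}$ on $\N=\{1,2,\dots\}$.
The \emph{lower density} of a subgraph $G$ is $\liminf_{n\to\infty}|V(G)\cap[n]|/n$, and $G$ is \emph{cofinite} if $\N\setminus V(G)$ is finite.
Following Corsten, DeBiasio and McKenney~\cite{CDM}, a countably infinite graph $G$ is \emph{Ramsey-cofinite} if every colouring of $K_{\N}$ contains a cofinite monochromatic copy of $G$.
It is \emph{Ramsey-lower-dense} if every colouring contains a monochromatic copy of $G$ with positive lower density.

Erd\H{o}s and Galvin~\cite{EG} showed that a graph with bounded degree and finitely many isolated vertices is never Ramsey-lower-dense.
This was extended in~\cite{CDM} as follows.
Call $G$ \emph{strongly contracting} if, for some $k\in\N$, it has arbitrarily large independent sets $A$ with $|N(A)|\le k$.

\begin{Prop}[{\cite[Section~2]{CDM}}]\label{prop:CDM}
Every Ramsey-lower-dense graph is strongly contracting.
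\end{Prop}

Nevertheless, connected Ramsey-cofinite graphs exist.
Corsten, DeBiasio and McKenney proved that a forest is Ramsey-cofinite if and only if it is strongly contracting, has no finite dominating set and lies outside one explicit family of exceptions.
They also proved that no other forest is Ramsey-lower-dense.
They left the general case open.

\begin{Prob}[{\cite{CDM}}]\label{prob}
Characterise the Ramsey-cofinite graphs.
\end{Prob}

Our main result is that Problem~\ref{prob} has no answer of lower complexity than the definition itself.
To state it, regard the graphs on $\N$ as the points of the compact space $\{0,1\}^{\binom{\N}{2}}$.
Recall that a subset of a Polish space is \emph{analytic} if it is a projection of a Borel set, is $\SI$ if it is a projection of the complement of an analytic set, and is $\PI$ if its complement is $\SI$.
A $\PI$ set is \emph{$\PI$-complete} if every $\PI$ subset of $\N^{\N}$ is its preimage under a continuous map.
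Such a set is not $\SI$.
We refer to Kechris~\cite{Kechris} for these notions.
The definition of a Ramsey-cofinite graph says that for every colouring there is an embedding satisfying a Borel condition, so it defines a $\PI$ set.

\begin{Thm}\label{thm:main}
The set of Ramsey-cofinite graphs is $\PI$-complete.
The same holds for the set of Ramsey-cofinite graphs with three components and chromatic number at most four.
\end{Thm}

For comparison, the criterion for forests is Borel.
It is an analytic condition that $G$ contains a member of a given countable family as a subgraph or minor, that $G$ embeds in such a member, or that $G$ has a vertex partition, ordering or tree-decomposition with a given Borel property.
Anything built from analytic conditions by negations and countable conjunctions is $\SI$.
By Theorem~\ref{thm:main}, no such criterion describes the Ramsey-cofinite graphs.
Nor is there a Borel rule assigning to each graph countably many colourings on which it suffices to test that graph, as this would give an analytic criterion.

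Completeness at this level was used to rule out characterisations by Todor\v{c}evi\'c and Vidny\'anszky~\cite{TV} for Borel chromatic numbers, and by Greb\'ik and Hru\v{s}\'ak~\cite{GH} for tall ideals.
As in~\cite{GH} and the earlier work of Becker, Kahane and Louveau~\cite{BKL}, our source of hardness is a statement of the form `every sequence has a subsequence in a given family'.

\subsection{Lower density and locally finite graphs.}

The two properties defined above coincide for forests.
In general they do not, and the weaker one has no Borel characterisation either.

\begin{Thm}\label{thm:density}
There is a graph which is not Ramsey-cofinite, but has a monochromatic copy of density one in every colouring of $K_{\N}$.
Moreover, the set of Ramsey-lower-dense graphs is not Borel.
\end{Thm}

On the positive side, we answer Problem~\ref{prob} for all connected \emph{locally finite} graphs, that is, connected graphs in which every degree is finite.

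\begin{Thm}\label{thm:lf}
Let $G$ be a countably infinite, locally finite graph which is connected or bipartite.
Then the following are equivalent:
\begin{enumerate}
\item $G$ is Ramsey-cofinite;
\item $G$ is Ramsey-lower-dense;
\item $G$ is bipartite and strongly contracting.
\end{enumerate}
\end{Thm}

The graphs used for Theorem~\ref{thm:main} are neither connected nor locally finite.
We do not know the complexity of the problem when just one of these two properties is required, or whether the set of Ramsey-lower-dense graphs is also $\PI$-complete.

\subsection{Notations and layout.}

Graphs are countable, apart from one auxiliary graph in Section~\ref{sec:lf}, and copies need not be induced.
We write $[n]=\{1,\dots,n\}$, and $a|n$ for the first $n$ terms of a sequence $a$.
A \emph{ray} and a \emph{double ray} are a one-way and a two-way infinite path, respectively.
A \emph{broom} is a ray with infinitely many leaves attached to its first vertex.
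The \emph{join} $B_1\vee B_2$ of disjoint graphs is obtained by adding all edges between them.
Matchings may be empty.
We use the $\Delta$-system lemma in the following form: every infinite sequence of sets of bounded finite size has an infinite subsequence in which all pairwise intersections are equal.

Theorems~\ref{thm:main}, \ref{thm:density} and~\ref{thm:lf} are proved in Sections~\ref{sec:main}, \ref{sec:density} and~\ref{sec:lf}, respectively.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Our graphs consist of a $4$-colourable graph $H$ and two brooms.
The brooms deal with every colouring except those in which one colour is, up to finitely many vertices, a join of three infinite graphs.
We design $H$ so that these three graphs must also contain infinitely many disjoint cycles, and so that the lengths of these cycles decide whether the join contains $H$.

\subsection{Reduction to a join.}

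An infinite graph is \emph{infinitely connected} if it stays connected after the deletion of any finite set of vertices.
The first lemma is standard.

\begin{Lemma}\label{lem:broom}
Let $R$ be infinitely connected.
Then every infinite $K\subseteq V(R)$ has an infinite subset $K'$ such that $R-K'$ is infinitely connected.
Moreover, $R$ has a spanning broom.
\end{Lemma}

\begin{proof}
List the pairs of vertices so that each pair occurs infinitely often.
We build $K'$ together with a disjoint set of protected vertices, both sets being finite after each step.
At step $n$, if neither vertex of the $n$th pair has been put in $K'$, join the pair by a path whose interior avoids both sets, and protect its vertices.
Then, in any case, take two vertices of $K$ lying in neither set, protect one and put the other in $K'$.
In the end $R-K'$ is infinite, and any two non-adjacent vertices of it are joined in it by infinitely many internally disjoint paths.

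Now fix a vertex $v$ and apply this to the infinite set $K=N(v)$.
Starting from $v$, repeatedly extend a finite path in $R-K'$ to the first vertex it has not yet visited.
This gives a spanning ray of $R-K'$, and we add the vertices of $K'$ as leaves.
\end{proof}

The next lemma is due to Corsten, DeBiasio and McKenney~\cite{CDM}.
We include a proof for completeness.

\begin{Lemma}\label{lem:finite-degree}
Let $G$ be strongly contracting.
If a colouring of $K_{\N}$ has infinitely many vertices of finite red degree, then it contains a cofinite blue copy of $G$.
\end{Lemma}

\begin{proof}
Let $k$ witness that $G$ is strongly contracting.
By the pigeonhole principle, there are disjoint finite sets $A_1,A_2,\ldots\subseteq V(G)$ with $|A_i|\ge i$ such that all vertices of $A_i$ have the same neighbourhood $S_i$, where $|S_i|\le k$.
Passing to a subsequence, we have $S_i=D\cup P_i$ with $D,P_1,P_2,\dots$ pairwise disjoint.
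Note that $A_i\cap S_i=\emptyset$.
Each vertex lies in at most two of the finite sets $A_i\cup P_i$, so we may also assume that these sets are pairwise disjoint.

Greedily choose an infinite blue clique $K$ consisting of vertices of finite red degree.
Take disjoint $k$-subsets $Q_0,Q_1,\dots$ of $K$ which leave out infinitely many vertices of $K$.
Choose $n_1<n_2<\cdots$ such that every vertex $v\ge n_j$ is joined in blue to all of $Q_0\cup Q_j$.
Choose even numbers $i_1<i_2<\cdots$ with $i_j\ge n_{j+1}$.

Map $D$ injectively into $Q_0$.
For each $j$, map $P_{i_j}$ injectively into $Q_j$, and a subset of $A_{i_j}$ bijectively onto $[n_j,n_{j+1})\setminus K$.
Infinitely many vertices remain in both $G$ and $K$, and we take any bijection between them.
The result is a blue copy of $G$ containing every $v\ge n_1$.
\end{proof}

We now use the fact that a finite separator in one colour gives a complete bipartite graph in the other.
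This dichotomy was used for paths by Erd\H{o}s and Galvin~\cite{EG} and, with more colours, by Day and Lo~\cite{DL}.

\begin{Lemma}\label{lem:reduction}
Let $H$ be an infinite $4$-colourable graph, and let $G$ be the disjoint union of $H$ and two brooms.
Suppose that a colouring of $K_{\N}$ has no cofinite monochromatic copy of $G$.
Then, after possibly exchanging the colours, there are disjoint infinite sets $V_0,V_1,V_2$ with cofinite union such that
\begin{enumerate}
\item all edges between different sets $V_i$ are blue;
\item each $V_i$ is the vertex set of a red broom;
\item no blue copy of $H$ misses infinitely many vertices of every $V_i$.
\end{enumerate}
In particular, no $V_i$ contains an infinite blue clique.
\end{Lemma}

\begin{proof}
By Ramsey's theorem, we may assume that there is an infinite red clique $K$.
Since $G$ is strongly contracting, Lemma~\ref{lem:finite-degree} shows that only finitely many vertices have finite red degree.

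Consider families $V_0,\dots,V_s$ of disjoint infinite sets with cofinite union satisfying~(i).
There is one with $s=0$.
Every such family with $s\ge1$ satisfies~(iii).
Otherwise, the uncovered vertices of $V_0$ and those of $V_1\cup\dots\cup V_s$ would form a blue complete bipartite graph with infinite classes.
This graph is spanned by two disjoint brooms, which would give a cofinite blue copy of $G$.
As $H$ is $4$-colourable, (iii) fails when $s\ge3$.
Hence we can choose a family with $s$ maximal, and $s\le2$.

Remove from each $V_i$ the vertices of finite red degree.
After the deletion of any finite set from $V_i$, all red components of what remains are infinite, and by maximality there is only one.
So the red graph on each $V_i$ is infinitely connected, and Lemma~\ref{lem:broom} gives~(ii).

Suppose that $s\le1$.
We may assume that $K\cap V_0$ is infinite.
By Lemma~\ref{lem:broom}, there is an infinite $K'\subseteq K\cap V_0$ such that $V_0\setminus K'$ is spanned by a red broom.
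Thus $s+1$ disjoint red brooms span $(V_0\cup\dots\cup V_s)\setminus K'$.
Mapping the remaining components of $G$ onto $K'$ gives a cofinite red copy of $G$, a contradiction.
So $s=2$.
The last assertion follows from~(iii).
\end{proof}

\subsection{Matching cuts and cycles.}

Let $B$ be an infinite graph, and consider disjoint sets $X,Y\subseteq V(B)$ which cover all but finitely many vertices.
We call $B$ \emph{separable} if $X$ and $Y$ can be chosen infinite with no edges between them.
We call $B$ \emph{splittable} if they can be chosen so that the edges between them form a matching which misses infinitely many vertices of each.
Every separable graph is splittable.

\begin{Lemma}\label{lem:split}
Let $B$ be an infinite graph.
\begin{enumerate}
\item If $B$ is not separable, then for every finite set $S$ some component of $B-S$ contains all but finitely many vertices. Moreover, $B$ contains a ray.
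\item If $B$ is not splittable, then $B-S$ contains a cycle for every finite set $S$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) If there were no such component, then the components of $B-S$ could be grouped into two infinite vertex sets.
So this component exists, and we denote it by $C(S)$.
Choose $v_1\in C(\emptyset)$.
If $v_n\in C(\{v_1,\dots,v_{n-1}\})$, then $C(\{v_1,\dots,v_n\})$ is a component of $C(\{v_1,\dots,v_{n-1}\})-v_n$, so it contains a neighbour $v_{n+1}$ of $v_n$.
This defines a ray.

(ii) Suppose that $B-S$ is a forest.
By~(i), it contains a ray $v_1v_2\dots$.
Let $M=\{v_{3j}v_{3j+1}:j\in\N\}$.
Since $B-S$ is a forest, its vertex set has a partition $X,Y$ such that $M$ is exactly the set of edges between $X$ and $Y$.
The vertices $v_2,v_5,v_8,\dots$ are missed by $M$ and lie alternately in the two parts.
So $B$ is splittable.
\end{proof}

A \emph{matching cut} of a finite graph is a partition of its vertex set into two non-empty parts such that the edges between them form a matching.
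Graphs of large girth without matching cuts are known to exist; see Feghali, Lucke, Paulusma and Ries~\cite{FLPR}.
The counting argument below goes back to Graham~\cite{Graham}.

\begin{Lemma}\label{lem:immune}
For every $g$, there is a finite bipartite graph with at least two vertices, girth at least $g$ and no matching cut.
\end{Lemma}

\begin{proof}
By Erd\H{o}s~\cite{Erdos}, there is $\varepsilon>0$ such that, for arbitrarily large $n$, some graph on $n$ vertices has girth at least $g$ and at least $n^{1+\varepsilon}$ edges.
So there is a bipartite graph of girth at least $g$ with $n\ge2$ vertices and more than $n\log_2n$ edges.
Choose one with $n$ minimal.
If it had a matching cut with parts of sizes $a\le b$, then its number of edges would be at most
\[
a\log_2a+b\log_2b+a=a\log_2(2a)+b\log_2b\le n\log_2n. \qedhere
\]
\end{proof}

\subsection{A graph that tests cycle lengths.}

Let $\Lambda=\{3,4,\dots\}$.
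Fix a bijection $\N\to\Lambda\times\N$, and let $\lambda\colon\N\to\Lambda$ be its first coordinate.
For a set $T$ of finite sequences of positive integers, define
\[
[T]=\{a\in\N^{\N}: a|k\in T\text{ for all }k\in\N\}
\quad\text{and}\quad
\cL(T)=\{(\lambda(a_n))_{n\in\N}:a\in[T]\}.
\]
The following is the usual tree representation of analytic sets.

\begin{Lemma}\label{lem:tree}
Let $E\subseteq\N^{\N}\times\Lambda^{\N}$ be analytic.
Then there are sets $T_p$, for $p\in\N^{\N}$, such that $\cL(T_p)=\{\ell:(p,\ell)\in E\}$, and such that the sequences of length $k$ in $T_p$ are determined by $p|k$.
\end{Lemma}

\begin{proof}
The set $E$ is the projection of a closed subset of $\N^{\N}\times\Lambda^{\N}\times\N^{\N}$.
Using our bijection, we obtain a closed set $Z\subseteq\N^{\N}\times\N^{\N}$ with $E=\{(p,(\lambda(a_n))_n):(p,a)\in Z\}$.
Let $T_p$ consist of all $a|k$ such that $(q,a)\in Z$ for some $q$ with $q|k=p|k$.
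Since $Z$ is closed, $[T_p]=\{a:(p,a)\in Z\}$.
\end{proof}

Let $\Gamma$ be either the double ray or the infinite star.
The double ray is used in this section and the star in the next.
A graph $B$ is \emph{$\Gamma$-rich} if, for every finite set $S$, the graph $B-S$ contains a cycle, every finite path and every finite connected subgraph of $\Gamma$.

We now define a graph $F(\Gamma,T)$, which encodes an infinite instance of not-all-equal satisfiability.
The \emph{symbols} are $\top$, $\bot$ and $x_{n,j},\bar x_{n,j},z_{n,j},\bar z_{n,j}$ for $n,j\in\N$.
Informally, $x_{n,j}$ stands for $a_n=j$ and $z_{n,j}$ stands for $a_n\le j$.
Take the following vertex-disjoint \emph{pieces}, whose vertices are labelled by symbols.
\begin{enumerate}[label={\rm(P\arabic*)}]
\item For each set $Q$ below, a cycle of length $2|Q|+1$ whose set of labels is exactly $Q$:
\begin{enumerate}[label={\rm(\alph*)}]
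\item $\{\top,\bot\}$, $\{x_{n,j},\bar x_{n,j}\}$ and $\{z_{n,j},\bar z_{n,j}\}$, for $n,j\in\N$;
\item $\{\bot,\bar z_{n,j},x_{n,1},\dots,x_{n,j}\}$, for $n,j\in\N$;
\item $\{\bot,\bar x_{1,b_1},\dots,\bar x_{k,b_k}\}$, for $k\in\N$ and $(b_1,\dots,b_k)\in\N^k\setminus T$.
\end{enumerate}
\item For each $n\in\N$, a copy of $\Gamma$ in which one infinite class of the bipartition is labelled bijectively by $z_{n,1},z_{n,2},\dots$, and every other vertex is labelled $\bot$.
\item For all $n,j\in\N$, a cycle $C_{n,j}$ of length $\lambda(j)$ in which one vertex is labelled $x_{n,j}$ and the others are labelled $\top$.
\end{enumerate}
For every two distinct vertices with the same label, add infinitely many new vertices, called \emph{connectors}, adjacent to exactly these two.
The resulting graph is $F(\Gamma,T)$.
It is $3$-colourable, since the pieces are $3$-colourable and the connectors have degree two.

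\begin{Lemma}\label{lem:gadget}
Let $F=F(\Gamma,T)$, and let $B_1,B_2$ be disjoint graphs.
\begin{enumerate}
\item Suppose that every sequence in $\Lambda^{\N}$ has a subsequence in $\cL(T)$, and that $B_1,B_2$ are $\Gamma$-rich.
Then $B_1\vee B_2$ contains a copy of $F$ missing infinitely many vertices of each $B_i$.
\item Suppose that $B_1,B_2$ are locally finite and bipartite, and that neither contains $\Gamma$.
If $B_1\vee B_2$ contains $F$, then one of $B_1,B_2$ contains a sequence of disjoint cycles whose sequence of lengths lies in $\cL(T)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) In each $B_i$, greedily reserve a family of disjoint subgraphs consisting of infinitely many cycles, infinitely many copies of each finite path, and infinitely many copies of each finite connected subgraph of $\Gamma$.
By assumption, there are $a\in[T]$ and distinct reserved cycles $C_1,C_2,\dots$ in $B_1$ such that $C_n$ has length $\lambda(a_n)$.

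Declare $\top$ true and $\bot$ false.
Let $x_{n,j}$ be true exactly when $j=a_n$, and $z_{n,j}$ exactly when $j\ge a_n$.
Give the barred symbols the opposite values.
Every set $Q$ in~(P1) now contains both values.
This is clear for~(a).
In~(b), the symbol $\bar z_{n,j}$ is true if $j<a_n$, and otherwise $Q$ contains $x_{n,a_n}$.
In~(c), we have $b_n\ne a_n$ for some $n\le k$, so $\bar x_{n,b_n}$ is true.

Give each vertex of a piece the value of its label, and each connector the value opposite to that of its neighbours.
Let $F_1$ and $F_2$ be the subgraphs induced by the true and the false vertices, respectively.
In a piece of type~(P2), only finitely many edges have ends of equal value, because only finitely many $z_{n,j}$ are false and their vertices have degree at most two in the piece.
Hence each component of $F_1$ or $F_2$ is a finite path or a finite connected subgraph of $\Gamma$, except for the cycles $C_{n,a_n}$, which lie in $F_1$.

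Map $C_{n,a_n}$ onto $C_n$.
Map the other components of $F_i$ onto distinct reserved subgraphs of $B_i$, leaving infinitely many unused.
All edges between $B_1$ and $B_2$ are present, so this is the required copy.

(ii) Identify $F$ with its copy.
A vertex of $B_1$ and a vertex of $B_2$ have only finitely many common neighbours in $B_1\vee B_2$.
Because of the connectors, vertices with the same label therefore lie in the same $B_i$.
Say that those labelled $\top$ lie in $B_1$.
Call a symbol true if its vertices lie in $B_1$, and false otherwise.

Neither $B_i$ contains an odd cycle, so every set $Q$ in~(P1) contains both values.
By~(a), $\bot$ is false and barring a symbol reverses its value.
Since $B_2$ does not contain $\Gamma$, for each $n$ some $z_{n,j}$ is true.
By~(b), we can then choose $a_n$ such that $x_{n,a_n}$ is true.
By~(c), we have $(a_1,\dots,a_k)\in T$ for all $k$, so $a\in[T]$.
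The disjoint cycles $C_{n,a_n}$ lie in $B_1$ and have lengths $\lambda(a_n)$.
\end{proof}

\subsection{The reduction.}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Having three components and being $4$-colourable are Borel conditions, so both sets in the theorem are $\PI$.
Let $P\subseteq\N^{\N}$ be any $\PI$ set.
Since $\N^{\N}$ and $\{0,1\}^{\N}$ are Borel isomorphic, there is an analytic set $A\subseteq\N^{\N}\times\{0,1\}^{\N}$ such that
\[
P=\{p:(p,y)\in A\text{ for all }y\in\{0,1\}^{\N}\}.
\]

We first associate a binary string with each cycle length.
List the finite binary strings without repetition as $s_1,s_2,\dots$.
Put $g_1=3$.
Given $g_i$, let $W_i$ be a graph from Lemma~\ref{lem:immune} with girth at least $g_i$, and choose $g_{i+1}>\max\{g_i,|V(W_i)|\}$.
Define $\sigma(m)=s_i$ for $g_i\le m<g_{i+1}$.
Then $\sigma$ is finite-to-one on $\Lambda$, and it sends the length of every cycle in $W_i$ to $s_i$.

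Let $E$ consist of those $(p,\ell)\in\N^{\N}\times\Lambda^{\N}$ for which
\begin{itemize}
\item $\ell$ is constant, or
\item there is $y$ such that $(p,y)\in A$ and $y|n$ is an initial segment of $\sigma(\ell_n)$ for all $n$.
\end{itemize}
This set is analytic.
Let $T_p$ be given by Lemma~\ref{lem:tree}, let $\Gamma$ be the double ray, and put $F_p=F(\Gamma,T_p)$.

Form $H_p$ from $F_p$ by adding vertices $u_1,u_2,\dots$ and $w_1,w_2,\dots$, and joining each $u_i$ to all vertices of $F_p$ and to all $w_j$ with $j\ne i$.
Then $H_p$ is connected and $4$-colourable.
Let $G_p$ be the disjoint union of $H_p$ and two brooms.

Every $G_p$ is an infinite induced subgraph of the fixed graph obtained by the same construction with $T=\emptyset$.
Whether a given vertex of that graph belongs to $G_p$ depends on finitely many terms of $p$.
Fix an enumeration of that graph, and identify $V(G_p)$ with $\N$ in increasing order.
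Then $p\mapsto G_p$ is continuous, and it remains to prove the following two claims.

\begin{Claim}\label{clm:yes}
If $p\in P$, then $G_p$ is Ramsey-cofinite.
\end{Claim}

\begin{proofclaim}
We first show that every $\ell\in\Lambda^{\N}$ has a subsequence in $\cL(T_p)$.
This is clear if $\ell$ has a constant subsequence.
Otherwise, the lengths of the strings $\sigma(\ell_n)$ tend to infinity.
By compactness, there are $y\in\{0,1\}^{\N}$ and a subsequence $\ell'$ such that $y|n$ is an initial segment of $\sigma(\ell'_n)$ for all $n$.
As $p\in P$, we have $(p,y)\in A$, and so $\ell'\in\cL(T_p)$.

Suppose that some colouring has no cofinite monochromatic copy of $G_p$.
Take $V_0,V_1,V_2$ from Lemma~\ref{lem:reduction}, and let $B_i$ be the blue graph on $V_i$.

Suppose that some $B_i$ is splittable, with parts $X,Y$ and matching $M$.
There is no infinite blue clique in $V_i$.
So Ramsey's theorem gives an infinite red clique $K\subseteq Y\setminus V(M)$, and we may assume that $Y\setminus(V(M)\cup K)$ is infinite.
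Extend $M$ to a bijection between $X$ and $Y\setminus K$.
Map $\{u_j:j\in\N\}$ onto $X$ and $\{w_j:j\in\N\}$ onto $Y\setminus K$ so that $u_j$ and $w_j$ correspond under this bijection, and map $V(F_p)$ bijectively onto $K$.
This is a red copy of $H_p$ with vertex set $X\cup Y$.
Together with the red brooms on the other two sets, it forms a cofinite copy of $G_p$, a contradiction.

Hence no $B_i$ is splittable, and by Lemma~\ref{lem:split} each is $\Gamma$-rich.
Lemma~\ref{lem:gadget}(i) gives a blue copy of $F_p$ in $V_1\cup V_2$ which misses infinitely many vertices of both sets.
Place the $w_j$ on unused vertices of $V_1$ and the $u_j$ in $V_0$, still leaving infinitely many vertices of each set unused.
This blue copy of $H_p$ contradicts Lemma~\ref{lem:reduction}(iii).
\end{proofclaim}

\begin{Claim}\label{clm:no}
If $p\notin P$, then $G_p$ is not Ramsey-cofinite.
\end{Claim}

\begin{proofclaim}
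Fix $y$ with $(p,y)\notin A$.
Take one copy of each $W_i$ for which $s_i$ is an initial segment of $y$, and call these copies \emph{links}.
Arrange them in a sequence, choose distinct first and last vertices in each, and identify the last vertex of each link with the first vertex of the next.
The resulting graph $B$ is locally finite and bipartite, and each of its cycles lies in one link.
Every ray in $B$ contains all but finitely many of the identified vertices, so $B$ has no double ray.

Partition $\N$ into infinite sets $V_0,V_1,V_2$, and let $B_i$ be a copy of $B$ with vertex set $V_i$.
Colour the edges of $B_0\vee B_1\vee B_2$ blue and all other edges red.

Suppose that there is a cofinite red copy of $G_p$.
Each of its three components lies in one $V_i$, and each $V_i$ is met.
So the copy of $H_p$ lies in some $V_i$ and covers all but finitely many of its vertices.
Let $X$ be the image of $\{u_j:j\in\N\}$, and let $Y$ be the image of the rest of $H_p$.
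Both sets are infinite, and the blue edges between them form a matching.
All but finitely many links of $B_i$ lie in $X\cup Y$.
Each of these lies entirely in $X$ or entirely in $Y$, since it has no matching cut.
Consecutive links share a vertex, so one of $X,Y$ is finite, a contradiction.

Suppose instead that there is a blue copy of $H_p$.
By symmetry, we may assume that $V_0$ contains infinitely many of the $u_j$.
Since $B_0$ is locally finite, the copy of $F_p$ avoids $V_0$.
By Lemma~\ref{lem:gadget}(ii), $B$ contains disjoint cycles whose lengths form a sequence $\ell$ with $(p,\ell)\in E$.
Each $\sigma(\ell_n)$ is an initial segment of $y$.
A link contains only finitely many cycles, and different links have no cycle length in common, so $\ell$ is not constant.
Hence there is $y'$ with $(p,y')\in A$ such that $y'|n$ is an initial segment of $\sigma(\ell_n)$ for all $n$.
This forces $y'=y$, a contradiction.
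\end{proofclaim}

Thus $p\in P$ if and only if $G_p$ is Ramsey-cofinite.
Every $G_p$ is $4$-colourable and has three components, so both assertions follow.
\end{proof}

\section{Lower density}\label{sec:density}

Fix a partition of $\N$ into consecutive intervals $I_1,I_2,\dots$ with $|I_n|/\max I_n\to1$.
A set of positive lower density meets all but finitely many of them.
We need the following counterpart of Lemma~\ref{lem:split}.

\begin{Lemma}\label{lem:density}
Let $\Gamma$ be the infinite star, and let $B$ be a graph on an infinite set $V\subseteq\N$.
Then $B$ is $\Gamma$-rich, or there are disjoint infinite sets $X,Y\subseteq V$ with no edges between them such that $V\setminus(X\cup Y)$ has density zero.
\end{Lemma}

\begin{proof}
Assume that there are no such $X,Y$.
Then $B$ is not separable, so Lemma~\ref{lem:split}(i) applies.

Suppose that infinitely many vertices have degree at most $d$, for some $d$.
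By the $\Delta$-system lemma, there are such vertices $v_1,v_2,\dots$ and a finite set $D$ containing none of them, for which the sets $Q_j=(\{v_j\}\cup N(v_j))\setminus D$ are pairwise disjoint.
Passing to a subsequence, we have $\min Q_j>2^j$.
Let $X=\{v_2,v_4,\dots\}$ and $Y=V\setminus(X\cup N(X))$.
Then $N(X)$ has density zero and $Y$ contains $v_1,v_3,\dots$, contrary to our assumption.
So, for each $d$, only finitely many vertices have degree at most $d$.

Let $S$ be finite.
By the above, $B-S$ contains every finite star and a ray $r_1r_2\dots$.
Suppose that $B-S$ is a forest.
For every large $j$, the vertex $r_j$ has a neighbour in $B-S$ outside the ray.
The component of $B-S-r_j$ containing this neighbour misses the ray, so it is finite by Lemma~\ref{lem:split}(i).
It therefore contains a leaf of $B-S$.
These components are disjoint for different $j$, so infinitely many vertices have degree at most $|S|+1$ in $B$, a contradiction.
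Hence $B-S$ contains a cycle, and $B$ is $\Gamma$-rich.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $P\subseteq\N^{\N}$ be analytic and not Borel.
Apply Lemma~\ref{lem:tree} to $E=P\times\Lambda^{\N}$.
Thus $\cL(T_p)=\Lambda^{\N}$ if $p\in P$, and $\cL(T_p)=\emptyset$ otherwise.
Let $\Gamma$ be the infinite star, and put $F_p=F(\Gamma,T_p)$.
Define $H_p$ and $G_p$ as in the proof of Theorem~\ref{thm:main}, except that $u_i$ is now joined to every $w_j$, including $w_i$.
As before, $p\mapsto G_p$ is continuous.

\begin{Claim}\label{clm:one}
If $p\in P$, then every colouring contains a monochromatic copy of $G_p$ of density one.
\end{Claim}

\begin{proofclaim}
We may assume that there is no cofinite monochromatic copy.
Take $V_0,V_1,V_2$ from Lemma~\ref{lem:reduction}, with blue graphs $B_0,B_1,B_2$.
If $B_1$ and $B_2$ were both $\Gamma$-rich, then Lemma~\ref{lem:gadget}(i) would contradict Lemma~\ref{lem:reduction}(iii), exactly as in Claim~\ref{clm:yes}.
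So some $B_i$ has sets $X,Y$ as in Lemma~\ref{lem:density}.
Choose an infinite red clique $K\subseteq Y$ with $Y\setminus K$ infinite.
Map $\{u_j:j\in\N\}$, $V(F_p)$ and $\{w_j:j\in\N\}$ bijectively onto $X$, $K$ and $Y\setminus K$, respectively.
With the red brooms on the other two sets, this gives a red copy of $G_p$ of density one.
\end{proofclaim}

\begin{Claim}\label{clm:zero}
No $G_p$ is Ramsey-cofinite.
If $p\notin P$, then $G_p$ is not Ramsey-lower-dense.
\end{Claim}

\begin{proofclaim}
For $i\in\{0,1,2\}$, let $V_i$ be the union of the intervals $I_n$ with $n\equiv i\pmod 3$.
Consider a colouring whose blue graph is $B_0\vee B_1\vee B_2$, where each $B_i$ is a locally finite bipartite graph on $V_i$.
We argue as in Claim~\ref{clm:no}.
By Lemma~\ref{lem:gadget}(ii), a blue copy of $H_p$ yields disjoint cycles in some $B_i$ whose sequence of lengths lies in $\cL(T_p)$.
A red copy of $G_p$ of positive lower density has one component in each $V_i$.
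Its intersection with the set containing $H_p$ therefore has a partition into infinite sets $X,Y$ with no blue edges between them.

First let each $B_i$ be a ray.
These have no cycles, so there is no blue copy of $G_p$.
They are not separable, so there is no cofinite red copy.

Now let $p\notin P$, and let $B_i$ consist of all edges between $I_n$ and $I_{n+3}$ for $n\equiv i\pmod3$.
There is no blue copy of $G_p$, since $\cL(T_p)$ is empty.
Suppose that there is a red copy of positive lower density, and take $X,Y\subseteq V_i$ as above.
For all large $n\equiv i\pmod 3$, the set $X\cup Y$ meets both $I_n$ and $I_{n+3}$.
Its vertices in $I_n\cup I_{n+3}$ then induce a connected blue graph, so they all lie in $X$ or all lie in $Y$.
Hence one of $X,Y$ is finite, a contradiction.
\end{proofclaim}

Any $G_p$ with $p\in P$ proves the first assertion.
Moreover, $G_p$ is Ramsey-lower-dense if and only if $p\in P$.
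As $P$ is not Borel, the second assertion follows.
\end{proof}

\section{Locally finite graphs}\label{sec:lf}

All ultrafilters in this section are nonprincipal ultrafilters on $\N$.
Recall that every infinite subset of $\N$ belongs to one.
For a colour $c$, let $N_c(v)$ be the neighbourhood of $v$ in that colour.
Given an ultrafilter $\cU$, put
\[
V_c(\cU)=\{v\in\N:N_c(v)\in\cU\}.
\]
The sets $V_{\rm red}(\cU)$ and $V_{\rm blue}(\cU)$ partition $\N$, and the common neighbourhood in colour $c$ of any finite subset of $V_c(\cU)$ belongs to $\cU$.
This vertex-colouring is standard; see~\cite{ESSS,DM}.
Day and Lo~\cite[Lemma~3.1]{DL} used a pair of ultrafilters to cover two such classes by one monochromatic path.
We link arbitrarily many classes, and replace the path by any locally finite bipartite graph.

Write $\cU\to_c\cW$ if $V_c(\cW)\in\cU$.
Let $\mathcal{G}_c$ be the graph on the set of all ultrafilters in which distinct $\cU,\cW$ are adjacent if $\cU\to_c\cW$ or $\cW\to_c\cU$.

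\begin{Lemma}\label{lem:ultra}
Let $\mathcal{C}$ be a non-empty set of ultrafilters which induces a connected subgraph of $\mathcal{G}_c$, and suppose that $V_c(\cU)$ is infinite for all $\cU\in\mathcal{C}$.
Then every infinite locally finite bipartite graph $G$ has a copy in colour $c$ which covers $\bigcup_{\cU\in\mathcal{C}}V_c(\cU)$.
\end{Lemma}

\begin{proof}
Choose a bipartition of $G$ with both classes infinite.
This is possible because, if one class is finite, then all but finitely many vertices are isolated.
Enumerate both classes.
Put $L_0=\emptyset$, and define layers $L_1,L_2,\dots$ alternately in the two classes.
The layer $L_j$ consists of the unused neighbours of $L_{j-1}$ and the first unused vertex of the appropriate class.
The layers $L_1,L_2,\dots$ are finite and non-empty, they partition $V(G)$, and every edge joins consecutive layers.

We embed the layers in stages, so that all edges between consecutive layers have colour $c$.
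After each stage, $L_1,\dots,L_t$ are embedded for some $t$, and the image of $L_t$ lies in $V_c(\cW)$ for some $\cW\in\mathcal{C}$.
To begin, place $L_1$ in any such set.

Let $v$ be the least uncovered vertex of $\bigcup_{\cU\in\mathcal{C}}V_c(\cU)$, say $v\in V_c(\cW')$ with $\cW'\in\mathcal{C}$.
Take a path $\cW=\cU_1,\dots,\cU_r=\cW'$ in $\mathcal{G}_c$, where $r\ge1$.
First embed $L_{t+r+1}$ on unused vertices of $V_c(\cW')$, one of which is $v$.

Orient each edge of the path in a direction in which $\to_c$ holds.
Order the indices $j\in[r]$ so that the tail of each edge precedes its head, and embed the layers $L_{t+j}$ in this order.
We place $L_{t+j}$ on unused vertices in the intersection of two sets, one for each adjacent layer $L_{t+j'}$, where $j'=j\pm1$.
\begin{itemize}
\item If $L_{t+j'}$ is not yet embedded, the set is $V_c(\cU_{j'})$.
It belongs to $\cU_j$, since $\cU_j\to_c\cU_{j'}$.
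\item If $L_{t+j'}$ is already embedded, the set is the common neighbourhood of its image in colour $c$.
It belongs to $\cU_j$, since this image lies in $V_c(\cU_j)$.
Indeed, this holds by the previous rule when $j'\in[r]$, and by the choice of $\cW$ and $\cW'$ otherwise.
\end{itemize}
The intersection belongs to $\cU_j$ and so is infinite, which allows us to place $L_{t+j}$.
This completes the stage, with $t+r+1$ and $\cW'$ in place of $t$ and $\cW$.
The union of all stages is the required copy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lf}]
Clearly (i) implies~(ii).

Assume~(ii).
By Proposition~\ref{prop:CDM}, $G$ is strongly contracting.
Suppose that $G$ is not bipartite, so that it is connected.
With the intervals of Section~\ref{sec:density}, colour the edges between $\bigcup_nI_{2n}$ and $\bigcup_nI_{2n-1}$ blue and all others red.
There is no blue copy of $G$.
Every red copy lies in one of these two sets, and so has lower density zero.
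This contradiction proves~(iii).

Finally, assume~(iii) and fix a colouring.
By Lemma~\ref{lem:finite-degree}, we may assume that all but finitely many vertices have infinite degree in both colours.
If some $V_c(\cU)$ is cofinite, then we apply Lemma~\ref{lem:ultra} with $\mathcal{C}=\{\cU\}$.
Otherwise, $V_c(\cU)$ is infinite for both colours $c$ and all $\cU$.

Any two distinct ultrafilters are adjacent in $\mathcal{G}_{\rm red}$ or in $\mathcal{G}_{\rm blue}$.
Since every graph or its complement is connected, $\mathcal{G}_c$ is connected for some colour $c$.
Apply Lemma~\ref{lem:ultra} in this colour, with $\mathcal{C}$ the set of all ultrafilters.
If $N_c(v)$ is infinite, then it belongs to some ultrafilter $\cU$, and so $v\in V_c(\cU)$.
Hence the resulting copy of $G$ is cofinite, which proves~(i).
\end{proof}

\end{document}
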